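# Optimal cardinality bounds for Marton's inner bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohari and Anantharam showed that Marton's region for a broadcast channel with $n$ inputs is attained with $|\mathcal U|,|\mathcal V|\le n$ and $|\mathcal W|\le n+4$. Anantharam, Gohari and Nair sharpened the first two bounds to $|\mathcal U|+|\mathcal V|\le n+1$ for each value of $W$. We determine the optimal bounds. In the worst case, $W$ needs exactly $n+3$ values for the whole region, $n+2$ for private messages, and $n+1$ for extreme points. These bounds and the bound on $|\mathcal U|+|\mathcal V|$ are tight simultaneously. Our upper bounds hold with $n$ replaced by the rank of the channel, and we bound $|\mathcal U|$ and $|\mathcal V|$ by the inertia of a difference of Fisher information matrices. In particular, $|\mathcal U|\le|\mathcal Y|$, $|\mathcal V|\le|\mathcal Z|$ and $|\mathcal W|\le|\mathcal Y|+|\mathcal Z|+2$ suffice for the whole region, whatever the input alphabet.

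## 1. Setting and results

Consider a broadcast channel with finite alphabets and $n=|\mathcal X|$. Its transition matrices are $A=(q(y|x))$ and $B=(q(z|x))$, with rows indexed by $x$ and unused outputs deleted. Logarithms are natural.

A *scheme* is a pmf $P(u,v,w,x)$ on finite alphabets, with $(U,V,W)\to X\to(Y,Z)$. Put
$$a=I(W;Y),\quad b=I(W;Z),\quad c=I(U;Y|W),\quad d=I(V;Z|W),\quad e=I(U;V|W).$$
The scheme *supports* $R=(R_0,R_1,R_2)\in\mathbb R_+^3$ if these six slacks are nonnegative:
$$\begin{aligned}
s_1&=a-R_0, & s_2&=b-R_0,\\
s_3&=a+c-R_0-R_1, & s_4&=b+d-R_0-R_2,\\
s_5&=a+c+d-e-R_0-R_1-R_2,\quad & s_6&=b+c+d-e-R_0-R_1-R_2 .
\end{aligned}$$
Marton's region $\mathcal M$ [1, 2] is the set of supported triples. It is compact and convex, and infinite auxiliary alphabets do not enlarge it [2].

We count only values $w$ of positive probability. Let $\mathcal U_w,\mathcal V_w$ be the supports of $U,V$ given $W=w$. Since $U$ and $V$ can be relabelled separately for each $w$, we may take $|\mathcal U|=\max_w|\mathcal U_w|$ and $|\mathcal V|=\max_w|\mathcal V_w|$.

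### Previously known results

* Gohari and Anantharam [2] proved that $|\mathcal U|,|\mathcal V|\le n$, $|\mathcal W|\le n+4$ and $H(X|UVW)=0$ suffice. For the sum rate, $|\mathcal W|\le n+1$ suffices (see [3]).
* The sum rate equals $\min_{\lambda\in[0,1]}\Sigma_\lambda$, where $\Sigma_\lambda=\max_P[\lambda a+(1-\lambda)b+c+d-e]$. For $\Sigma_\lambda$, Gohari, El Gamal and Anantharam [3] obtained $|\mathcal U|\le\min(n,|\mathcal Y|)$, $|\mathcal V|\le\min(n,|\mathcal Z|)$ and $|\mathcal W|\le n$; for the last bound see also [4]. They explicitly do not claim these bounds for the whole region.
* Anantharam, Gohari and Nair [5] proved $|\mathcal U_w|+|\mathcal V_w|\le n+1$. They deduced that randomized time division exhausts $\mathcal M$ when $n=2$.

The bounds of [2] and [5] are those quoted in the 2026 proof by Huang, Liu and Liu [6] that $\mathcal M$ can be smaller than the capacity region. A conjectured further restriction on the optimizers was disproved in [6, 7]. I know of no earlier matching lower bound on $|\mathcal W|$.

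### New results

Let $r_Y=\operatorname{rank}A$, $r_Z=\operatorname{rank}B$ and $r=\operatorname{rank}[A\ B]$. Both column spaces contain the all-ones vector, so
$$r\le\min(n,\ r_Y+r_Z-1).$$
For an input law $p$ of full support, define a quadratic form on $\{h\in\mathbb R^{\mathcal X}:\sum_xh_x=0\}$ by
$$Q_p(h)=\sum_y\frac{(hA)_y^2}{(pA)_y}-\sum_z\frac{(hB)_z^2}{(pB)_z}.$$
Let $\iota_+(p)$ and $\iota_-(p)$ be its numbers of positive and negative eigenvalues.

**Theorem 1 (upper bounds).** Every $R\in\mathcal M$ is supported by a scheme with all of the following properties.

1. $X$ is a function of $(U,V,W)$.
2. For each $w$ there is a full-support $p$ with $|\mathcal U_w|\le1+\iota_+(p)$ and $|\mathcal V_w|\le1+\iota_-(p)$. Consequently
$$|\mathcal U_w|\le r_Y,\qquad|\mathcal V_w|\le r_Z,\qquad|\mathcal U_w|+|\mathcal V_w|\le r+1 .$$
3. $|\mathcal W|\le r+3$. If a coordinate of $R$ is zero, then $|\mathcal W|\le r+2$. If $R$ is an extreme point of $\mathcal M$, then $|\mathcal W|\le r+1$.

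**Theorem 2 (lower bounds).** Let $n\ge2$, let $j,l\ge1$ satisfy $j+l=n$, and let $k\in\{1,2,3\}$. There are a channel with $n$ inputs and a point $R\in\mathcal M$ such that every scheme supporting $R$ has the following property.

> $(\ast)$ There are $n+k$ distinct values of $W$, divided into two nonempty groups. In the first group $|\mathcal U_w|\ge j+1$ and $|\mathcal V_w|\ge l$. In the second, $|\mathcal U_w|\ge j$ and $|\mathcal V_w|\ge l+1$.

For $k=2$ one can take $R_0=0$. For $k=1$ one can take any maximizer of $R_0+R_1+R_2$, in particular an extreme point.

Together the theorems give the optimal form of the main theorem of [2].

**Corollary 3.** Let $n\ge2$. The restrictions $|\mathcal U|\le S_u$, $|\mathcal V|\le S_v$, $|\mathcal W|\le S_w$ leave Marton's region unchanged for every channel with $n$ inputs if and only if
$$S_u\ge n,\qquad S_v\ge n,\qquad S_w\ge n+3.$$

For necessity, take $k=3$ with $j=n-1$, and then with $j=1$.

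There is also no trade-off between the bounds. Theorem 1 gives $\sum_w|\mathcal U_w||\mathcal V_w|\le(n+3)\lfloor(n+1)^2/4\rfloor$. For even $n$, Theorem 2 with $j=l$ shows that this exact value is needed.

Theorem 1 has two further consequences.

* The whole region is attained with $|\mathcal U|\le|\mathcal Y|$, $|\mathcal V|\le|\mathcal Z|$ and $|\mathcal W|\le|\mathcal Y|+|\mathcal Z|+2$.
* For the $m$-letter extension, which by [6] can be strictly better, it suffices to take $|\mathcal U|\le r_Y^m$, $|\mathcal V|\le r_Z^m$ and $|\mathcal W|\le r_Y^m+r_Z^m+2$. These are exponentially smaller than $n^m$ whenever $r_Y,r_Z<n$.

**Sources of the methods.** The convexity and perturbation arguments in Sections 2 and 3 build on [2]. Applying them to a dual functional follows [5], and moving $U$ into $W$ follows [3]. Mixtures of channels that are revealed to the receivers, used in Section 4, appear for another purpose in [6]. The density argument in Lemma 8 is the differentiation trick of [8].

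## 2. Pruning a scheme

An *atom* is a pmf $\pi(u,v,x)$ on finite alphabets. Its input law is $p_\pi$, and
$$T(\pi)=I(U;Y)+I(V;Z)-I(U;V).$$
A scheme consists of weights $P(w)$ and atoms $\pi_w=P(\cdot|w)$.

**Lemma 4.** For every scheme $P$ there is a scheme $P'$ with $\operatorname{supp}P'\subseteq\operatorname{supp}P$, $|\mathcal W|\le n+5$ and $|\mathcal U_w|,|\mathcal V_w|\le n+3$, such that none of $a,b,c,d,c+d-e$ is smaller for $P'$ than for $P$.

*Proof.* By Carathéodory's theorem, a nonnegative vector can be replaced by one with at most $s$ nonzero entries, inside the old support, while preserving $s$ given linear forms. Apply this to the weights, preserving the law of $X$ together with $H(Y|W)$, $H(Z|W)$, $c$, $d$ and $e$.

Next, in each atom, vary the law of $U$ on its support, keeping $\pi(v,x|u)$ and $p_\pi$ fixed. On this polytope $I(U;Y)$ is affine. The functions
$$I(V;Z)=H(Z)-H(Z|V),\qquad T=I(U;Y)+H(V|U)-H(V|Z)$$
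are convex, because $H(V|U)$ is linear here and conditional entropy is concave in the joint law.

The current law lies in the relative interior of the polytope, so these three functions have affine minorants that are exact there. Preserving $p_\pi$ and the three minorants leaves at most $n+3$ values of $U$. Then do the same for $V$. ∎

After relabelling, $P'$ lies in the compact set $\mathcal K$ of schemes on fixed alphabets of sizes $n+3$, $n+3$ and $n+5$.

## 3. Proof of Theorem 1

### 3.1 Reducing the atoms

Call an atom *good* if:

* **(G1)** $X$ is a function of $(U,V)$;
* **(G2)** $|\operatorname{supp}U|\le1+\iota_+(p)$ and $|\operatorname{supp}V|\le1+\iota_-(p)$ for some full-support $p$;
* **(G3)** $I(U;V)\le\min\{I(U;Y),I(V;Z)\}$.

On fixed alphabets the good atoms form a nonempty compact set. Indeed, (G1) and (G3) are closed conditions, and (G2) describes a finite union of faces of the simplex.

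Define $\Phi(\pi)\in\mathbb R^6$ by
$$\begin{aligned}
\Phi_1&=-I(X;Y),&\Phi_3&=-I(X;Y|U),&\Phi_5&=T-I(X;Y),\\
\Phi_2&=-I(X;Z),&\Phi_4&=-I(X;Z|V),&\Phi_6&=T-I(X;Z).
\end{aligned}$$
For a scheme, $s_i$ equals $\sum_wP(w)\Phi_i(\pi_w)$ plus a term that depends only on $R$ and the law of $X$. The functions $\Phi_1,\dots,\Phi_4$ are convex in $\pi$, and
$$\Phi_5=\Phi_3+H(V|U)-H(V|Z),\qquad \Phi_6=\Phi_4+H(U|V)-H(U|Y).\tag{1}$$

**Lemma 5.** For every atom $\pi^0$ there are finitely many good atoms $\pi_i$ and probability weights $m_i$ such that $\sum_im_ip_{\pi_i}=p_{\pi^0}$ and $\sum_im_i\Phi(\pi_i)\ge\Phi(\pi^0)$ coordinatewise.

*Proof.* Work on the alphabets of $\pi^0$. If the claim fails, then $(p_{\pi^0},\Phi(\pi^0))$ lies outside the closed convex set
$$\operatorname{conv}\{(p_\pi,\Phi(\pi)):\pi\text{ good}\}-\big(\{0\}\times\mathbb R^6_+\big).$$
By separation there are $\ell\in\mathbb R^n$ and $\lambda\in\mathbb R_+^6$ such that $\ell\cdot p_\pi+\lambda\cdot\Phi(\pi)$ is strictly larger at $\pi^0$ than its maximum over good atoms. For small $\omega>0$, therefore, no maximizer of
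$$G(\pi)=\ell\cdot p_\pi+\lambda\cdot\Phi(\pi)+\omega\|p_\pi\|_2^2$$
is good. Choose a maximizer $\pi$ with smallest support, and write $p=p_\pi$. We show that $\pi$ is good, which is a contradiction.

*(G1).* Suppose $\pi(u,v,x)$ and $\pi(u,v,x')$ are both positive, with $x\ne x'$. Moving mass between them fixes the law of $(U,V)$ and changes $p$. By (1), $G$ is strictly convex along this line, so it has no maximum at $\pi$.

*(G2).* Vary the law $\mu$ of $U$ on its support, keeping $\pi(v,x|u)$ fixed. Then $H(V|U)$ is linear in $\mu$, so $\Phi_1,\dots,\Phi_5$ are convex in $\mu$. Since $\Phi_6=\Phi_5+I(X;Y)-I(X;Z)$,
$$G=(\text{a convex function of }\mu)+\lambda_6\,[I(X;Y)-I(X;Z)]+\omega\|p_\mu\|_2^2,\tag{2}$$
where $p_\mu$ is the resulting input law.

Let $f\neq0$ be a zero-sum vector on $\operatorname{supp}U$. Changing $\mu$ by $tf$ changes $p$ by $th$, where $h_x=\sum_uf(u)\pi(x|u)$.

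If $h=0$, then by (2) $G$ is convex on the feasible segment and has an interior maximum. It is therefore constant, and an endpoint is a maximizer with smaller support. Hence $h\ne0$, and these vectors $h$, together with $0$, form a space of dimension $|\operatorname{supp}U|-1$.

The second derivative of $I(X;Y)-I(X;Z)$ in direction $h$ is $-Q_p(h)$, where outputs of probability zero are omitted from the sums. So (2) gives
$$0\ge G(t)+G(-t)-2G(0)\ge t^2\big(2\omega\|h\|_2^2-\lambda_6Q_p(h)\big)+o(t^2).$$
Thus $Q_p$ is positive definite on this space, and $\lambda_6>0$ unless $U$ is constant.

Each such $h$ is supported on $\operatorname{supp}p$, so the omitted outputs have zero numerators. Hence $Q_{p'}$ is also positive definite on this space for every full-support $p'$ near $p$. This gives $|\operatorname{supp}U|\le1+\iota_+(p')$. Exchanging the receivers gives $|\operatorname{supp}V|\le1+\iota_-(p')$, again for every full-support $p'$ near $p$.

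*(G3).* By symmetry it suffices to show $I(U;V)\le I(U;Y)$. We may assume that $U$ is not constant, so $\lambda_6>0$. Write $\pi$ as the average of the atoms $\pi(\cdot|U=u)$.

By convexity in $\mu$, the average of $G-\lambda_6\Phi_6$ over these atoms is at least its value at $\pi$. Since $\pi$ maximizes $G$, the average of $\Phi_6$ is at most $\Phi_6(\pi)$. That is,
$$-I(X;Z|UV)\le-I(X;Z|V)+I(U;Y)-I(U;V).$$
As $I(X;Z|UV)\le I(X;Z|V)$, the claim follows. ∎

Apply Lemma 5 to each atom of a scheme and include the new index in $W$. The law of $X$ is unchanged and no slack decreases. So every $R\in\mathcal M$ is supported by a scheme with good atoms.

On zero-sum vectors, the maps $h\mapsto hA$, $h\mapsto hB$ and $h\mapsto(hA,hB)$ have ranks $r_Y-1$, $r_Z-1$ and $r-1$. The form $Q_p$ is nonpositive on the kernel of the first map, is nonnegative on the kernel of the second, and factors through the third. Therefore
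$$\iota_+\le r_Y-1,\qquad\iota_-\le r_Z-1,\qquad\iota_++\iota_-\le r-1 .$$
Parts 1 and 2 thus hold for every scheme with good atoms. From now on we change only the weights.

### 3.2 Reducing the number of atoms

Fix a scheme with good atoms that supports $R$. Let $\bar p$ be its input law and put $p_w=p_{\pi_w}$. Consider weight vectors $m\ge0$ with
$$\sum_wm_w\,p_w[A\ B]=\bar p\,[A\ B].\tag{3}$$
This system has rank at most $r$ and implies $\sum_wm_w=1$. Under (3),
$$a=\sum_wm_wD(p_wA\|\bar pA),\qquad b=\sum_wm_wD(p_wB\|\bar pB).$$
So $a,b,c,d,e$ are linear forms in $m$ with nonnegative coefficients. By (G3), so are $c-e$ and $d-e$.

Choose a vertex $m$ of the polytope of weights that satisfy (3) and support $R$. Discard the atoms of weight zero. Then *any of these seven forms that vanishes at $m$ vanishes identically*.

Let $F=\{i:R_i>0\}$, and keep the rates outside $F$ equal to zero. The slacks are now linear forms in the weights and the rates indexed by $F$. They satisfy
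$$s_1+s_6=s_2+s_5,\qquad s_3+s_4=s_2+s_5+e.\tag{4}$$

Some slacks are redundant:

* If $R_0=0$, then $s_1$ and $s_2$ are automatically nonnegative.
* If $R_2=0$, then $s_4=s_2+d$ and $s_5=s_3+(d-e)$.
* If $R_1=0$, then $s_3=s_1+c$ and $s_6=s_4+(c-e)$.

Up to exchanging the receivers, it therefore suffices to retain the following slacks.

| $F$ | Retained slacks |
|---|---|
| $\{0,1,2\}$ | all six |
| $\{1,2\}$ | $s_3,s_4,s_5,s_6$ |
| $\{0,1\}$ | $s_1,s_2,s_3,s_6$ |
| $\{1\}$ | $s_3,s_6$ |
| $\{0\}$ | $s_1,s_2$ |
| $\emptyset$ | none |

**Claim.** The retained slacks that vanish at $(m,R)$ span a space of dimension at most $|F|+1$.

This is immediate when $|F|\le1$. There are three other cases.

* *$F=\{0,1,2\}$.* We may assume that at least five slacks vanish. Then three of $s_1,s_2,s_5,s_6$ vanish. By (4) all four do, and they span at most three dimensions. If only one of $s_3,s_4$ vanishes, we are done. If both do, then $e$ vanishes at $m$, hence identically, and $s_4=s_2+s_5-s_3$.
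* *$F=\{1,2\}$.* Here $s_3+s_4=s_5+b+e$. If all four retained slacks vanish, then $b$ and $e$ vanish identically, so the four are linearly dependent.
* *$F=\{0,1\}$.* Here $s_1+s_6=s_2+s_3+(d-e)$. If all four retained slacks vanish, then $d-e$ vanishes identically, so the four are linearly dependent.

This proves the claim.

Let $L$ be the space of directions $(\dot m,\dot R)\in\mathbb R^{\mathcal W}\times\mathbb R^F$ that preserve (3) and the vanishing retained slacks. By the claim, $\dim L\ge|\mathcal W|-r-1$. Small moves along $L$, of either sign, give a scheme and a triple that it supports. Since $m$ is a vertex, the map $(\dot m,\dot R)\mapsto\dot R$ is injective on $L$. Its image $L'\subseteq\mathbb R^F$ therefore satisfies
$$|\mathcal W|\le r+1+\dim L',\qquad R\pm t\dot R\in\mathcal M\quad\text{for }\dot R\in L'\text{ and small }t.$$

If $R$ is extreme, then $L'=\{0\}$ and $|\mathcal W|\le r+1$. This covers $R=0$.

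For any other $R$, first replace it by its largest multiple in $\mathcal M$. A scheme that supports this multiple also supports the original point. Now $R\notin L'$, so $\dim L'\le|F|-1$ and $|\mathcal W|\le r+|F|$. This proves part 3 and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

When the two receivers are identical, many schemes attain the maximum sum rate. A small perturbation of the channel selects among them, by a criterion that we can prescribe almost freely. We choose the criterion so that only schemes satisfying $(\ast)$ are selected.

Fix $n,j,l,k$. Write $S(P)=\min(a,b)+c+d-e$ for the sum-rate bound of a scheme.

### 4.1 A channel with identical receivers

Let $\mathcal X=\{0,1,\dots,N\}$, where $N=n-1$, and call $1,\dots,N$ the *leaves*. We use the same letter for a point-to-point channel and its output. Put
$$\eta(x_1,\dots,x_m)=\Big(\sum_ix_i\Big)\log\Big(\sum_ix_i\Big)-\sum_ix_i\log x_i .$$
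This function is homogeneous of degree one.

Call a channel $K$ *local* if each output letter is possible under at most one leaf, and perhaps also under $0$. For a local channel and an input law $p$,
$$H(X|K)=\sum_{i=1}^N\psi_i^K(p_0,p_i),\qquad\psi_i^K(s,t)=\sum_y\eta\big(sK(y|0),\,tK(y|i)\big).\tag{5}$$

Let $J$ be the following local channel. For each leaf $i$, the output $\{0,i\}$ has probability $1/n$ under input $0$ and under input $i$. The remaining probability under input $x$, which is positive, goes to the output $\{x\}$. Thus $\psi_i^J=\eta/n$.

Every input has an output of its own. So $I(X;J)$ is strictly concave in $p$ and has infinite inward slope at the boundary. Its maximum $C$ is attained at a unique law $o$, which has full support. By symmetry, $o_i=\theta o_0$ for all leaves, for some $\theta>0$.

Let $S_0$ denote $S$ for the broadcast channel $Y=Z=J$. The chain rule gives
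$$S_0(P)=I(X;J)-I(X;J|UVW)-I(U;V|JW)\le C.$$
Call $P$ *tight* if equality holds. Equivalently, $X\sim o$, $X$ is a function of $(U,V,W)$, and $I(U;V|JW)=0$.

For an atom put $\kappa_1=I(X;J|U)$ and $\kappa_2=I(X;J)$. Let $\mathbb E$ denote the average over the atoms of a scheme, and put $\kappa_m(P)=\mathbb E\,\kappa_m$. For tight $P$,
$$I(UW;J)=C-\kappa_1(P),\qquad I(W;J)=C-\kappa_2(P).\tag{6}$$

**Lemma 6.** Each atom of a tight scheme, with input law $p$, has signs $\sigma_1,\dots,\sigma_N\in\{\pm1\}$ with the following properties.

(a) For all local channels $Y',Z'$,
$$I(U;Y')+I(V;Z')-I(U;V)=H(p)-\sum_{\sigma_i=+1}\psi_i^{Y'}(p_0,p_i)-\sum_{\sigma_i=-1}\psi_i^{Z'}(p_0,p_i).$$

(b) If $p$ has full support, then $|\operatorname{supp}U|\ge1+\#\{i:\sigma_i=+1\}$ and $|\operatorname{supp}V|\ge1+\#\{i:\sigma_i=-1\}$. Moreover,
$$\kappa_1=\eta\big(p_0,(p_i)_{\sigma_i=-1}\big)-\frac1n\sum_{\sigma_i=-1}\eta(p_0,p_i),\qquad\kappa_2=\eta(p)-\frac1n\sum_{i=1}^N\eta(p_0,p_i).\tag{7}$$

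*Proof.* Independence of $U$ and $V$ given $J=\{x\}$ gives $\pi(u,v,x)=p_x\alpha_x(u)\beta_x(v)$ for some pmfs $\alpha_x,\beta_x$. Since $(U,V)$ determines $X$, the products $\alpha_x\otimes\beta_x$ with $p_x>0$ have disjoint supports.

Suppose $p_0p_i>0$. Independence given $J=\{0,i\}$ says that $p_0\,\alpha_0\otimes\beta_0+p_i\,\alpha_i\otimes\beta_i$ has rank one. So exactly one of the following holds:

* $\beta_i=\beta_0$, and $\alpha_i,\alpha_0$ have disjoint supports. Put $\sigma_i=+1$.
* $\alpha_i=\alpha_0$, and $\beta_i,\beta_0$ have disjoint supports. Put $\sigma_i=-1$.

If $p_0p_i=0$, put $\sigma_i=+1$.

Consider an output of $Y'$ that leaves both $0$ and $i$ possible. Given this output, $U$ determines $X$ if $\sigma_i=+1$, and $U$ is independent of $X$ if $\sigma_i=-1$. Hence $I(U;X|Y')=\sum_{\sigma_i=+1}\psi_i^{Y'}$. Likewise $I(V;X|Z')=\sum_{\sigma_i=-1}\psi_i^{Z'}$. Part (a) now follows from $I(U;Y')=I(U;X)-I(U;X|Y')$, its analogue for $V$, and
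$$I(U;X)+I(V;X)-I(U;V)=I(UV;X)-I(U;V|X)=H(p).$$

For (b), the input $0$ and the positive leaves share $\beta_0$, so their laws $\alpha_x$ have pairwise disjoint supports. This gives the bound for $U$, and the bound for $V$ is symmetric. A value of $U$ either identifies a positive leaf, or leaves $X$ distributed as $p$ conditioned on the set consisting of $0$ and the negative leaves. Together with (5), this gives (7). ∎

We regard the expressions (7) as functions of $(p,\sigma)$ that are homogeneous of degree one in $p$.

### 4.2 The selection criterion

Let $\mathcal H$ be the space of continuous functions on $[0,\infty)^2$ that are homogeneous of degree one and vanish on both axes. We identify it with the continuous functions on the segment $s+t=1$ that vanish at its ends, with the supremum norm.

For $g\in\mathcal H^N$ and a tight scheme $P$, define
$$\Delta_g(P)=\mathbb E\sum_ig_i(p_0,p_i)-\sum_ig_i(o_0,o_i),\qquad\Psi_g(P)=\mathbb E\sum_i\sigma_ig_i(p_0,p_i)-|\Delta_g(P)|.$$

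**Lemma 7.** There are $g\in\mathcal H^N$ and a tight scheme $P^*$ with $I(W;J)>0$ such that every tight $P$ satisfying
$$\Psi_g(P)\ge\Psi_g(P^*),\qquad\kappa_m(P)\le\kappa_m(P^*)\quad(1\le m<k)\tag{8}$$
has property $(\ast)$.

*Proof.* We describe an atom with full input support by its signs and its ratios $t_i=p_i/p_0$. Fix signs $\sigma_2^*,\dots,\sigma_N^*$, of which $j-1$ are positive and $l-1$ are negative.

**Step 1: the first leaf.** Let $\bar\kappa_m(t,\sigma)$ be the value of (7) at $p=(1,t,\theta,\dots,\theta)$ with signs $(\sigma,\sigma_2^*,\dots,\sigma_N^*)$. The function $\bar\kappa_1(t,+1)$ is constant. Up to additive constants, each of $\bar\kappa_1(t,-1)$ and $\bar\kappa_2(t,\pm1)$ has the form $\eta(y,t)-\eta(1,t)/n$ with $y\ge1$. Its second derivative in $t$ is
$$-\frac1t\Big(\frac y{y+t}-\frac1{n(1+t)}\Big)<0.$$

It follows that the $k+2$ functions
$$1,\qquad t,\qquad\sigma(1+t),\qquad\bar\kappa_m(t,\sigma)\quad(1\le m<k)\tag{9}$$
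are linearly independent on the set $\{(t,+1):0<t<\theta\}\cup\{(t,-1):t>\theta\}$. Indeed, in a vanishing combination the first interval forces the coefficient of $\bar\kappa_2$ to be zero. The second interval then does the same for $\bar\kappa_1$. The first three functions are clearly independent.

Choose a subset $\Gamma_1$ of $k+2$ points of this set on which the functions (9) are independent. Both signs occur in $\Gamma_1$, since otherwise the first three functions would be dependent. So the ratios in $\Gamma_1$ are distinct and lie on both sides of $\theta$. Choose a full-support law $\mu_1$ on $\Gamma_1$ under which $t$ has mean $\theta$.

**Step 2: the other leaves.** Choose $\rho_2,\dots,\rho_N\in(0,1)$ successively, each outside the rational span of the masses of $\mu_1$ and the earlier $\rho_i$. Let
$$\Gamma=\Gamma_1\times\{0,1\}^{N-1},$$
with coordinates $(t_1,\sigma_1),\xi_2,\dots,\xi_N$. Call a law on $\Gamma$ a *coupling* if its marginals are $\mu_1$ and $\mathrm{Bernoulli}(\rho_i)$ for $i\ge2$.

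Every coupling has at least $n+k$ support points. To see this, restrict to its support the indicators of the $k+2$ values of $(t_1,\sigma_1)$ and the $n-2$ functions $\xi_i$. With fewer than $n+k$ support points, these would satisfy a nontrivial rational linear relation. The indicators are independent, so the relation involves some $\xi_i$. Taking expectations contradicts the choice of the $\rho_i$.

By compactness, there is $\varepsilon_0>0$ with the following property:

> $(\dagger)$ Every law on $\Gamma$ whose marginals are within $\varepsilon_0$ of those of a coupling has at least $n+k$ support points, and both values of $\sigma_1$ occur among them.

For $0<\zeta<\theta$ and $i\ge2$, put $t_i=\theta+\zeta(\xi_i-\rho_i)$ and $\sigma_i=\sigma_i^*$. Each point of $\Gamma$ now specifies all ratios and signs, and no ratio equals $\theta$. On $\Gamma$ we evaluate homogeneous functions at $p=(1,t_1,\dots,t_N)$.

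Suppose that a law $\nu$ and a coupling $\nu'$ satisfy
$$E_\nu t_i=\theta\ \ (1\le i\le N),\qquad E_\nu\kappa_m=E_{\nu'}\kappa_m\ \ (m<k),\qquad\big|(E_\nu-E_{\nu'})\,\sigma_1(1+t_1)\big|\le\zeta.\tag{10}$$
Then $E_\nu\xi_i=\rho_i$ for $i\ge2$. Also $\kappa_m=\bar\kappa_m(t_1,\sigma_1)+O(\zeta)$ on $\Gamma$. So the functions (9) have the same means under $\nu$ and $\mu_1$, up to $O(\zeta)$. By Step 1, the first marginal of $\nu$ is within $O(\zeta)$ of $\mu_1$, uniformly in $\nu$ and $\nu'$. Fix $\zeta$ so small that (10) implies the hypothesis of $(\dagger)$.

**Step 3: the scheme $P^*$.** Put $\kappa=\sum_{m<k}\kappa_m$, which is zero if $k=1$. Let $\nu^*$ minimize $E_\nu\kappa$ over couplings. Define $P^*$ by taking $W\in\Gamma$ and
$$P^*(W=w,X=0)=o_0\nu^*(w),\qquad P^*(W=w,X=i)=o_0\nu^*(w)\,t_i(w).$$
Given $W=w$, let $U=X$ if $X$ is a positive leaf, and $U=0$ otherwise. Let $V=X$ if $X$ is a negative leaf, and $V=0$ otherwise.

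Then $X\sim o$ and $X=U+V$. Given $(W,J)$, one of $U,V$ is constant. So $P^*$ is tight, and its atoms have the specified ratios and signs. Also $I(W;J)>0$, because $t_1$ is not constant and the rows of $J$ are linearly independent.

More generally, suppose every atom of a tight scheme has the ratios and signs of a point of $\Gamma$. Let $\nu$ be the law of that point given $X=0$. Then
$$\mathbb E\,\phi=o_0E_\nu\phi\quad\text{for every }\phi(p,\sigma)\text{ homogeneous of degree one in }p.\tag{11}$$

**Step 4: the function $g$.** Apply linear programming duality to the problem defining $\nu^*$. It gives one function of each of the $N$ coordinates of $\Gamma$, whose sum is at most $\kappa$ on $\Gamma$ and equals $\kappa$ on $\operatorname{supp}\nu^*$. The $i$-th coordinate is determined by $t_i$. By interpolation there are therefore $\varphi_i\in\mathcal H$, piecewise linear on the segment, such that
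$$\Lambda:=\kappa-\sum_i\sigma_i\varphi_i(p_0,p_i)$$
is nonnegative on $\Gamma$ and zero on $\operatorname{supp}\nu^*$. Since $\theta$ is not a ratio in $\Gamma$, we may also require $\varphi_i(1,\theta)=E_{\nu^*}\varphi_i(1,t_i)$.

Next choose $f_i\in\mathcal H$, piecewise linear on the segment, such that:

* $f_i(1,t_i)=\sigma_i(1+t_i)$ at every point of $\Gamma$;
* $|f_i(s,t)|<s+t$ on all other rays;
* $f_i(1,\theta)=\frac1NE_{\nu^*}\sum_{i'}\sigma_{i'}(1+t_{i'})$.

The last value has modulus less than $1+\theta$, because $\sigma_1$ takes both signs. So these requirements are compatible. Put
$$\Pi(p,\sigma)=\sum_i\big(p_0+p_i-\sigma_if_i(p_0,p_i)\big)\ge0 .$$

On the compact set of pairs (input law, signs), $\Pi$ is continuous and vanishes exactly at the points specified by $\Gamma$. (If $p_0=0$, then $\Pi=1$.) Near these points, piecewise linearity shows that $\Pi$ is at least a positive constant times the distance to them. By (7), $\Lambda$ is Lipschitz there. Away from these points, $\Pi$ is bounded below by a positive constant. Finally, $\Lambda$ is bounded over all atoms, since $0\le\kappa_m\le C$.

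Hence, for all small $\tau>0$, every atom of every tight scheme satisfies
$$\Pi+\tau\Lambda\ge\Pi/2.\tag{12}$$
Fix such a $\tau$ that also satisfies $2\tau\max_\Gamma|\varphi_1(1,t_1)|\le\zeta$, and put $g=f+\tau\varphi$. By (11) and the values chosen at $\theta$, we have $\Delta_g(P^*)=0$.

**Step 5: conclusion.** For every tight $P$, the definitions give
$$\Psi_g(P)=\sum_i(o_0+o_i)+\tau\kappa(P)-\mathbb E(\Pi+\tau\Lambda)-|\Delta_g(P)|.$$
The last two terms vanish at $P^*$. So (8) and (12) force
$$\mathbb E\,\Pi=0,\qquad\Delta_g(P)=0,\qquad\kappa_m(P)=\kappa_m(P^*)\quad(m<k).$$

Every atom of $P$ therefore has the ratios and signs of a point of $\Gamma$. Let $\nu$ be the law in (11). Then $E_\nu t_i=\theta$ for all $i$, and $E_\nu\kappa_m=E_{\nu^*}\kappa_m$ for $m<k$. In particular, $\nu$ and $\nu^*$ have the same marginals for $i\ge2$. The equality $\Delta_g(P)=\Delta_g(P^*)$ now reduces to
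$$(E_\nu-E_{\nu^*})\big[\sigma_1(1+t_1)+\tau\varphi_1(1,t_1)\big]=0.$$
By the choice of $\tau$, (10) holds with $\nu'=\nu^*$. By $(\dagger)$, $P$ has at least $n+k$ atoms, and both values of $\sigma_1$ occur. Lemma 6(b) gives $(\ast)$. ∎

### 4.3 Realizing the criterion by a channel

**Lemma 8.** Let $g\in\mathcal H^N$ and $\delta>0$. There are channels $Y',Z'$ with finite outputs, and constants $\gamma>0$ and $C'$, such that the sum-rate functional $S_1$ of $(Y',Z')$ satisfies
$$\Big|\frac{S_1(P)-C'}{\gamma}-\Psi_g(P)\Big|\le\delta\qquad\text{for every tight }P.$$

*Proof.* We first show that the functions $\eta(s,\lambda t)$, $\lambda>0$, span a dense subspace of $\mathcal H$. For $m\ge2$,
$$\partial_\lambda^m\,\eta(s,\lambda t)=(-1)^m(m-2)!\Big(\frac{t^m}{(s+\lambda t)^{m-1}}-\frac t{\lambda^{m-1}}\Big).$$
This is jointly continuous for $s+t=1$ and $\lambda$ near $1$. So the $m$-th difference quotients at $\lambda=1$ converge uniformly, and the closed span contains $t^m-t$. These polynomials span all polynomials that vanish at $0$ and $1$. Density follows from Weierstrass's theorem.

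We have $|\Psi_g-\Psi_{\tilde g}|\le3\sum_i\|g_i-\tilde g_i\|$. So we can choose finite sums
$$\tilde g_i(s,t)=\sum_\lambda c_{i\lambda}\,\eta(s,\lambda t)$$
with $|\Psi_g-\Psi_{\tilde g}|\le\delta$ on all tight schemes.

For each nonzero coefficient, create an output letter with probability $2\gamma|c_{i\lambda}|$ under input $0$, probability $2\gamma\lambda|c_{i\lambda}|$ under input $i$, and probability zero otherwise. Give this letter to $Z'$ if $c_{i\lambda}>0$, and to $Y'$ if $c_{i\lambda}<0$. For small $\gamma>0$ all row sums are below one. Complete both channels with letters that reveal the input. They are local, and $\psi_i^{Z'}-\psi_i^{Y'}=2\gamma\tilde g_i$.

Put $\bar\psi=\frac12\sum_i(\psi_i^{Y'}+\psi_i^{Z'})$. For tight $P$ on the channel $(Y',Z')$, Lemma 6(a) gives
$$c+d-e=H(X|W)-\mathbb E\,\bar\psi+\gamma\,\mathbb E\sum_i\sigma_i\tilde g_i .$$
From (5) and $I(W;Y')=I(W;X)-H(X|Y')+H(X|Y'W)$,
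$$a=I(W;X)-\bar\psi(o)+\mathbb E\,\bar\psi-\gamma\Delta_{\tilde g}(P).$$
The same formula holds for $b$ with the last sign reversed. Therefore $S_1(P)=H(o)-\bar\psi(o)+\gamma\Psi_{\tilde g}(P)$. ∎

In particular, $\Psi_g$ is continuous on the tight schemes in $\mathcal K$, since it is a uniform limit of continuous functions.

### 4.4 The channel and the rate point

Take $g$ and $P^*$ from Lemma 7. Let $a^*=b^*>0$, $c^*$, $d^*$, $e^*$ be the information terms of $P^*$ for $Y=Z=J$.

Call a scheme *small* if it fails $(\ast)$. Property $(\ast)$ depends only on the support, and it is preserved when the support grows. Hence the small schemes in $\mathcal K$ form a compact set, and Lemma 4 turns a small scheme into a small scheme in $\mathcal K$.

By Lemma 7 and compactness, there is $\delta\in(0,a^*/2)$ such that no small tight $P\in\mathcal K$ satisfies
$$\Psi_g(P)\ge\Psi_g(P^*)-2\delta,\qquad\kappa_m(P)\le\kappa_m(P^*)+2\delta\quad(m<k).\tag{13}$$
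Take $Y',Z'$ from Lemma 8 for this $\delta$.

Define the broadcast channel $q_\varepsilon$ as follows. With probability $1-\varepsilon$, both receivers observe $J$. With probability $\varepsilon$, they observe $Y'$ and $Z'$ respectively. The choice is independent of the input and is revealed to both. Since $J$ contributes equally to $a$ and $b$, the sum-rate functional of $q_\varepsilon$ is
$$S_\varepsilon=(1-\varepsilon)S_0+\varepsilon S_1 .$$

For $k=3$, define $R^\varepsilon$ by
$$R_0=a^*-2\delta,\qquad R_1=c^*+\delta,\qquad R_2=S_\varepsilon(P^*)-R_0-R_1 .$$
For $P^*$ on $q_\varepsilon$, the slacks $s_5,s_6$ are nonnegative by construction. As $\varepsilon\to0$,
$$(s_1,s_2,s_3,s_4)\to(2\delta,\,2\delta,\,\delta,\,e^*+\delta),\qquad R_2\to\kappa_1(P^*)+\delta>0.$$
So $P^*$ supports $R^\varepsilon$ for small $\varepsilon$.

For $k=2$, let $R^\varepsilon$ instead be $(0,R_0+R_1,R_2)$, which $P^*$ also supports. For $k=1$, let $R^\varepsilon$ be any point of maximum sum in Marton's region for $q_\varepsilon$. In all three cases the coordinates of $R^\varepsilon$ sum to at least $S_\varepsilon(P^*)$.

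Suppose that, along a sequence $\varepsilon\to0$, a small scheme $P_\varepsilon$ supports $R^\varepsilon$ on $q_\varepsilon$. By Lemma 4 we may assume $P_\varepsilon\in\mathcal K$. Passing to a subsequence, $P_\varepsilon$ converges to a small scheme $P\in\mathcal K$. The inequality $S_\varepsilon(P_\varepsilon)\ge S_\varepsilon(P^*)$ gives
$$0\le(1-\varepsilon)\big(C-S_0(P_\varepsilon)\big)\le\varepsilon\big(S_1(P_\varepsilon)-S_1(P^*)\big).$$
As $S_1$ is continuous on $\mathcal K$, the limit $P$ is tight and $S_1(P)\ge S_1(P^*)$. Lemma 8 then gives $\Psi_g(P)\ge\Psi_g(P^*)-2\delta$.

If $k\ge2$, the limit of $s_3\ge0$ is $I(UW;J)\ge a^*+c^*-\delta$. By (6), $\kappa_1(P)\le\kappa_1(P^*)+\delta$.

If $k=3$, the limit of $s_1\ge0$ is $I(W;J)\ge a^*-2\delta$. By (6), $\kappa_2(P)\le\kappa_2(P^*)+2\delta$.

Thus $P$ satisfies (13), a contradiction. So for all sufficiently small $\varepsilon>0$, every scheme that supports $R^\varepsilon$ on $q_\varepsilon$ has property $(\ast)$. This proves Theorem 2. ∎

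## 5. Remarks

**The sum rate.** The bound $|\mathcal W|\le n$ is sometimes quoted for the sum rate, for example in [9]. It is valid for each $\Sigma_\lambda$, and hence for computing the number $\min_\lambda\Sigma_\lambda$. Theorem 2 shows that a scheme attaining this number can need $n+1$ values of $W$, even for binary input.

**The other standard form of the region.** Replacing $s_1,s_2\ge0$ by $2R_0+R_1+R_2\le a+b+c+d-e$ gives the same region [10]. Both theorems hold for this form. The new inequality is $s_2+s_5\ge0$, so Theorem 1 carries over. In Section 4.4 its limit is $R_0+C\le I(W;J)+C$, which is all that was used from $s_1\ge0$.

**Randomized time division.** Suppose $Q_p$ is semidefinite for every $p$, with a sign that may depend on $p$. Then Theorem 1 makes $U$ or $V$ constant for each $w$, and the other can be replaced by $X$. This extends the binary-input result of [5].

**What remains open.** The bounds on $|\mathcal W|$ are optimal as functions of $n$, and hence of $r$, for $r\ge2$. The channels in Theorem 2 may have large output alphabets. I have not determined whether $|\mathcal Y|+|\mathcal Z|+2$ is optimal as a function of the output sizes.

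## References

1. K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory* 25 (1979).
2. A. Gohari and V. Anantharam, "Evaluation of Marton's inner bound for the general broadcast channel," *IEEE Trans. Inf. Theory* 58 (2012); arXiv:0904.4541.
3. A. Gohari, A. El Gamal and V. Anantharam, "On Marton's inner bound for the general broadcast channel," *IEEE Trans. Inf. Theory* 60 (2014), 3748–3762; arXiv:1006.5166.
4. V. Jog and C. Nair, "An information inequality for the BSSC channel," arXiv:0901.1492.
5. V. Anantharam, A. Gohari and C. Nair, "On the evaluation of Marton's inner bound for two-receiver broadcast channels," *IEEE Trans. Inf. Theory* 65 (2019), 1361–1371.
6. M. Huang, Yanxiao Liu and Yi Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.
7. Yanxiao Liu and M. Huang, "Counterexamples to the Markovity conjecture for the two-receiver broadcast channel," arXiv:2608.13170.
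8. M. Leshno, V. Lin, A. Pinkus and S. Schocken, "Multilayer feedforward networks with a nonpolynomial activation function can approximate any function," *Neural Networks* 6 (1993).
9. C. Nair, Z. V. Wang and Y. Geng, "An information inequality and evaluation of Marton's inner bound for binary input broadcast channels," arXiv:1001.1468.
10. Y. Liang, G. Kramer and H. V. Poor, "On the equivalence of two achievable regions for the broadcast channel," *IEEE Trans. Inf. Theory* 57 (2011).
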